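\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fC}{\mathfrak C}
\newcommand{\CC}{\mathcal C}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\diam}{\operatorname{diam}}

\title{Moment bounds by induction on scales\\ and the non-Gaussian Wong--Zakai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandra and Shen proved a Wong--Zakai theorem for the nonlinear stochastic heat equation driven by a rescaled non-Gaussian field. Their proof combines regularity structures, the Gaussian theorem of Hairer and Pardoux, and power counting on hypergraphs. We give a short, self-contained proof that uses none of these. The solution is controlled by a linear differential equation in a scale parameter. All moment bounds come from one induction, based on the square-root cancellation in a sum of nearly independent terms. The limit is identified by the It\^o isometry. The Gaussian theorem is obtained as a special case.
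\end{abstract}

\tableofcontents

\section{Introduction}

Hairer and Pardoux \cite{HP} established a Wong--Zakai theorem for the equation
\begin{equation}\label{e:spde}
\partial_t u=\partial_x^2u+H(u)+G(u)\xi
\end{equation}
on $\R_+\times S^1$, where $\xi$ is space-time white noise. If $\xi$ is mollified and suitable counterterms are subtracted, the classical solutions converge to the It\^o solution. They asked whether a rescaled non-Gaussian field could replace the mollified noise. Chandra and Shen \cite{CS} showed that it can, at the price of further counterterms built from the third and fourth cumulants. Our aim is a direct proof of their theorem.

We regard functions on $S^1=\R/\mathbf Z$ as periodic functions on $\R$. For $z=(t,x)$ we put $|z|=\sqrt{|t|}+|x|$. The heat kernel on $\R$ is denoted by $P$ and vanishes for $t\le0$, and $Pu_0$ is the heat flow of $u_0$. The noise is that of \cite{CS}, with the notion of periodization taken there from \cite[Assumption~2.1]{HS}.

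\begin{assumption}\label{a:noise}
The field $\zeta$ on $\R^2$ is stationary, centered and continuous. For some $\kappa>0$ its cumulants satisfy $|\fC_n(z_1,\dots,z_n)|\le C_ne^{-\kappa\diam(z_1,\dots,z_n)}$ for every $n$, and its covariance $\fC_2(z)$ has integral $1$.

The periodizations $\zeta^{(\eps)}$ are stationary, centered, continuous and $1/\eps$-periodic in $x$. Their cumulants $\fC_n^\eps$ obey the same bounds uniformly in $\eps$, with distances measured on the cylinder. They can be coupled with $\zeta$ so that $\E|\zeta^{(\eps)}(z)-\zeta(z)|^2\lesssim\eps^3$ for $|t|\le\eps^{-2}$ and $|x|\le1/(3\eps)$.
\end{assumption}

Set $\zeta_\eps(t,x)=\eps^{-3/2}\zeta^{(\eps)}(\eps^{-2}t,\eps^{-1}x)$.

\begin{theorem}\label{t:main}
Let $H\in\CC^2$ and $G\in\CC^5$ have bounded first derivatives, and let $u$ be the It\^o solution of \eqref{e:spde} with initial condition $u_0\in\CC(S^1)$. Let $u_\eps$ be the classical (mild) solution, with the same initial condition, of
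\begin{equation}\label{e:approx}
\begin{split}
\partial_tu_\eps=\partial_x^2u_\eps&+\Big(\bar H-\frac{c_2}{\eps}G'G-\frac{c_{3a}}{\sqrt\eps}G'^2G-\frac{c_{3b}}{2\sqrt\eps}G''G^2\Big)(u_\eps)\\
&+b\,G'(u_\eps)^2\partial_xu_\eps+G(u_\eps)\zeta_\eps ,
\end{split}
\end{equation}
where
\[
\bar H=H-c_{4a}G'^3G-\tfrac16c_{4b}G'''G^3-\big(\tfrac12c_{4c}+c_{4e}\big)G''G'G^2
\]
and the constants, which do not depend on $\eps$, are given below.

Let $T>0$ and $\alpha\in(0,\frac12)$. Then $u_\eps$ exists on $[0,T]$ with probability tending to one, and $u_\eps-Pu_0$ converges in law to $u-Pu_0$ in $\CC^{\alpha/2,\alpha}([0,T]\times S^1)$. The convergence holds in probability if the noises are coupled so that
\begin{equation}\label{e:coupling}
\zeta_\eps(\varphi)\to\xi(\varphi)\quad\text{in probability, for every test function }\varphi .
\end{equation}
\end{theorem}

The constants $c_\tau$ are indexed by the rooted trees $\tau$ with two, three or four vertices. We list their edges, parent first, with root $1$:
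\[
\begin{array}{c|c|c|c|c|c|c}
2&3a&3b&4a&4b&4c&4e\\ \hline
12&12,23&12,13&12,23,34&12,13,14&12,23,24&12,13,34
\end{array}
\]
Let $|\tau|$ be the number of vertices. Fix $z_1=0$, write $P_{ij}=P(z_i-z_j)$ and $\fC_{ij}=\fC_2(z_i-z_j)$, and let $P_\tau$ be the product of the $P_{ij}$ over the edges of $\tau$. Then
\[
b=\int xP(z)\fC_2(z)\,dz,\qquad c_\tau=\int P_\tau\,\fC_{|\tau|}(z_1,\dots,z_{|\tau|})+c'_\tau ,
\]
where integrals run over $z_2,\dots,z_{|\tau|}$, and $c_\tau'=0$ except for
\begin{equation}\label{e:cprime}
\begin{split}
c'_{4a}&=\int P_{4a}\,\fC_{13}\fC_{24}+\int P_{12}\,W(z_2-z_4)\,\fC_{14},\\
c'_{4e}&=\int P_{4e}\,\fC_{14}\fC_{23}+\int P_{12}\,W(z_1-z_4)\,\fC_{24}.
\end{split}
\end{equation}
Here $W=(P\fC_2)*P-c_2P+b\,\partial_xP$. Absolute convergence is checked in Section~\ref{s:renorm}.

\begin{remark}
This is \cite[Theorem~1.2]{CS}, with the same constants when $b=0$. The printed statement needs three corrections, which we have made.
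\begin{enumerate}
\item The factor $\frac12$ in front of $c_{3b}$ is missing there. It is present in the expansion from which the equation is derived in \cite{CS}.
\item The term containing $b$ is absent there. It vanishes when the covariance is even in $x$. This symmetry is not stated in \cite{CS}, but it underlies the estimates imported from \cite{HP}. When $b\ne0$, the formula for $c_{4e}$ in \cite{CS} does not converge absolutely, and the second-order term of the expansion keeps a mean $-bG'(u)^2\partial_xu$ that has to be cancelled; see \eqref{e:Q}. The same effect appears in \cite{HS,HP2}. We make no symmetry assumption.
\item We subtract $Pu_0$, since $u$ is not H\"older continuous up to $t=0$ unless $u_0$ is. Thus $u_\eps\to u$ in $\CC([0,T]\times S^1)$ in all cases, and in $\CC^{\alpha/2,\alpha}([0,T]\times S^1)$ when $u_0\in\CC^\alpha$.
\end{enumerate}
Mollified white noise satisfies Assumption~\ref{a:noise} and \eqref{e:coupling}, so \cite[Theorem~1.1]{HP} is included.
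\end{remark}

\subsection{Moment estimates without graphs}

Decay of cumulants only decouples polynomial functionals of the noise. One therefore needs a pathwise argument that reduces the problem to finitely many such functionals, and then bounds on all their moments. In \cite{CS} the reduction is provided by regularity structures \cite{Hairer}. The moments are bounded by extending the graph estimates of \cite{HQ,HS} to hypergraphs and checking several dozen graphs. The limit is identified through the Gaussian analysis of \cite{HP}. General moment bounds were later obtained under cumulant assumptions in \cite{CH}, and under a spectral gap inequality, which is not available here, in \cite{HSt}. For linear $G$ and Gaussian noise there is a short proof by the Feynman--Kac formula \cite{GT}.

The closest work to ours is the flow approach of Duch \cite{Duch,Duch2}, which builds on \cite{Pol,Kup} and treats polynomial equations with non-Gaussian noise. From it we take the effective force, the equation for the remainder, and the principle that only expectations need to be renormalized (see also \cite{FG} for a hierarchical model). Truncating the flow is an idea of \cite{GR}. The coordinates for a non-polynomial force come from Chandra and Ferdinand \cite{CF}, who prove local well-posedness for Gaussian noise and very smooth coefficients. We use none of the results of these papers.

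Four choices make the argument short and give the theorem under its original hypotheses.
\begin{itemize}
\item The functionals at scale $m$ only involve the noise within distance $O(m)$. An elementary moment inequality (Lemma~\ref{l:ros}) then replaces both the graphs of \cite{CS} and the flow of cumulants of \cite{Duch}.
\item The cutoff scale is proportional to $\sqrt t$, so that the initial condition needs no separate treatment.
\item The function $G$ is mollified along the flow, in the spirit of Nash--Moser smoothing. This is why $\CC^5$ suffices.
\item We compare $u_\eps$ with an It\^o equation whose kernel has its singularity removed. That equation needs no renormalization.
\end{itemize}

Apart from Skorokhod's representation theorem and classical parabolic theory, we use only the following facts from \cite{Walsh}. For Lipschitz $G,H$, equation \eqref{e:spde} has a unique adapted mild solution. Almost surely $u-Pu_0\in\CC^{\beta/2,\beta}$ for all $\beta<\frac12$. Changing $G,H$ outside an interval does not change $u$ until it leaves that interval.

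Section~\ref{s:force} contains the pathwise estimate. Section~\ref{s:mom} reduces all moment bounds to a bound on expectations. Section~\ref{s:app} checks that bound and proves Theorem~\ref{t:main}.

\section{Effective Forces}\label{s:force}

Fix $\beta\in(\frac25,\frac12)$ and put $\gamma=5\beta-2\in(0,\beta)$. Time runs over $(0,h]$ with $h\le1$. Implicit constants never depend on $h$ or $\eps$.

\subsection{Scales, norms and kernels}

For $\theta\in(0,1]$ and $z=(t,x)$ define
\[
m=m_\theta(t)=\theta\sqrt t/10,\qquad B_\theta(z)=[t-m^2,t]\times[x-m,x+m].
\]
A dot denotes $\theta\partial_\theta$. With $N=12$ unless stated otherwise, set
\[
|f|_\theta=\max_{j+l\le N}\ \sup_z\ m^{2j+l}|\partial_t^j\partial_x^lf(z)| ,
\]
and let $[f]_\theta$ be the same maximum without the term $j=l=0$. A \emph{$\theta$-test function at $z$} is a smooth $\varphi$ supported in $B_\theta(z)$ with $|\varphi|_\theta\le1$. For a distribution $F$ put
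\[
\|F\|_\theta=\sup_{z,\varphi}m^{-1-\beta}|F(\varphi)|,\qquad \langle F\rangle_\theta=\theta^{\beta-2}\|F\|_\theta ,
\]
the supremum being over all such pairs with $t\le h$.

Let $0\le\chi\le1$ be smooth, supported in $[-1,1]^2$ and equal to $1$ near the origin. Define
\[
K_\theta(z,z')=P(z-z')\,\chi\Big(\frac{t-t'}{m^2},\frac{x-x'}{m}\Big),\qquad K_0=0 .
\]
Kernels act by integration over $t'>0$. The function $K_\theta(z,\cdot)$ is supported in $B_\theta(z)$. It is $O(|z-z'|^{-1})$ and its $x$-derivative is $O(|z-z'|^{-2})$, so their $L^1$ norms are $O(m^2)$ and $O(m)$. The kernels $\dot K_\theta$ and $P-K_\theta$ are smooth.

\begin{lemma}\label{l:kernel}
For all $j,l\ge0$,
\begin{equation}\label{e:K}
m^{2j+l}|\partial_t^j\partial_x^l\dot K_\theta F|\lesssim m^\beta\|F\|_\theta,
\qquad\text{and hence}\qquad|\dot K_\theta F|_\theta\lesssim\theta^\beta\|F\|_\theta .
\end{equation}
If $F$ is an integrable function near $t=0$, the same bounds hold with $\theta=1$ for $(P-K_1)F$. Moreover,
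\begin{equation}\label{e:mono}
\langle F\rangle_\theta\lesssim\langle F\rangle_\mu\quad(\mu\le\theta),\qquad\qquad\langle F\rangle_\theta\lesssim\sup_z t^{1-\beta/2}|F(z)| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\partial_t^j\partial_x^l\dot K_\theta(z,\cdot)$ is $O(m^{-1-2j-l})$ times a $\theta$-test function at $z$. This gives \eqref{e:K}.

Split $(P-K_1)(z,\cdot)$ into multiples of $1$-test functions by a partition of unity. The pieces at times $t'\asymp4^{-n}t$ have size $\ell\asymp2^{-n}\sqrt t$ and amplitude $O(t^{-1/2}e^{-c|x-x'|^2/t})$. Together they contribute $O(2^nt^{-1/2}\ell^{1+\beta})\|F\|_1=O(\ell^\beta)\|F\|_1$, which we sum over $n\ge0$. Derivatives in $z$ only add the corresponding powers of $t^{-1/2}$.

A $\theta$-test function is a sum of $O((\theta/\mu)^3)$ bounded multiples of $\mu$-test functions, which gives the first part of \eqref{e:mono}. The second part holds because $B_\theta(z)$ has volume $2m^3$.
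\end{proof}

Given $\nu\in[0,1)$, a datum $v_0$ and a distribution $F$, define for $\theta\ge\nu$
\begin{equation}\label{e:vtheta}
v^\theta=Pv_0+(P-K_\theta)F=v^1+\int_\theta^1\dot K_\mu F\,\frac{d\mu}\mu ,
\end{equation}
and put $v=v^\nu$ and $M=\sup_{\theta\ge\nu}\|F\|_\theta$. (Suprema exclude $\theta=0$.) Inserting \eqref{e:K} and using $\int_\theta^1(\theta/\mu)\mu^\beta\,d\mu/\mu\lesssim\theta^\beta$, we get
\begin{equation}\label{e:schauder}
\begin{gathered}
|v^\theta|_\theta+\theta^{-\beta}[v^\theta]_\theta\lesssim\|v_0\|_\infty+M,\\
\|v-v^\theta\|_\infty\lesssim\theta^\beta M,\qquad\|v-Pv_0\|_{\CC^{\beta/2,\beta}}\lesssim M .
\end{gathered}
\end{equation}
To see the last bound, take two points at distance $d$, the later one at time $t$. If $d\ge\sqrt t/2$, use $|v-Pv_0|\lesssim t^{\beta/2}M$. Otherwise the increment is at most a multiple of $M\big(t^{(\beta-1)/2}d+\int_0^1m^\beta(1\wedge\frac dm)\frac{d\theta}\theta\big)\lesssim Md^\beta$.

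\subsection{Tree functionals}

We work with two \emph{inputs}. Each consists of a number $\nu$ and, for every rooted tree $\sigma$ with at most four vertices, a local operator $w_\sigma$ acting on functions $(g_i)_{i\in\sigma}$. We write $\bullet$ for the tree with one vertex.
\begin{itemize}
\item[(WZ)] Here $\nu=0$ and $w_\bullet[g]=\zeta_\eps g$. For $|\sigma|\ge2$ we set $w_\sigma[g]=-\eps^{|\sigma|/2-2}c_\sigma\prod_ig_i$, and we add $b\,g_1\partial_xg_2$ when $\sigma$ has just the root $1$ and its child $2$.
\item[(I)] Here $\nu=\eps$ and $w_\bullet[g]=\tilde\xi g$, while all other $w_\sigma$ vanish. The noise is $\tilde\xi=\chi_0(t/\eps)\xi$, where $0\le\chi_0\le1$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
\end{itemize}
When both inputs appear together, objects built from (I) carry a tilde.

For a rooted tree $\tau$ with $|\tau|\le4$ and functions $f=(f_i)_{i\in\tau}$, define recursively
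\begin{equation}\label{e:Z}
Z^\theta_\tau[f]=\sum_\sigma w_\sigma[g],\qquad g_i=f_i\prod_{\tau'}(K_{\theta\vee\nu}-K_\nu)Z^\theta_{\tau'}[f] .
\end{equation}
Here $\sigma$ runs over the subtrees of $\tau$ containing the root, and $\tau'$ runs over the components of $\tau\setminus\sigma$ attached to $i\in\sigma$. Unfolding the recursion, $Z_\tau^\theta$ is a sum over the partitions of $\tau$ into subtrees, which we call blocks. Each block carries its operator $w$, and each edge between two blocks carries the kernel. For example, for (WZ),
\[
Z_2^\theta[f]=f_1\zeta_\eps\,K_\theta(f_2\zeta_\eps)-\eps^{-1}c_2f_1f_2+b\,f_1\partial_xf_2 .
\]

For (I) the kernel is smooth, so $\tilde\xi$ is only ever multiplied by an adapted function that is differentiable in time. Such a product agrees with the It\^o integral: expand in spatial Fourier modes and integrate by parts in time. In particular,
\begin{equation}\label{e:centered}
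\E\tilde Z_\tau^\theta[f]=0\quad\text{for deterministic }f .
\end{equation}

Removing an edge $e$ splits $\tau$ into a tree $\tau_e^-$ containing the root and a tree $\tau_e^+$. The product rule gives, for $\theta>\nu$ and fixed $f$,
\begin{equation}\label{e:flow}
\dot Z^\theta_\tau[f]=\sum_eZ^\theta_{\tau_e^-}[f^e],
\end{equation}
where $f^e$ is obtained from $f$ by multiplying the function at the parent end of $e$ by $\dot K_\theta Z^\theta_{\tau_e^+}[f]$.

Let $\tn{Z_\tau}$ be the least constant such that
\begin{equation}\label{e:norm}
\|Z^\theta_\tau[f]\|_\theta\le\tn{Z_\tau}\,\theta^{(|\tau|-1)\beta}\prod_i|f_i|_\theta
\end{equation}
for all $\theta$, all $f$, and all time horizons up to $h$. Put $\tn Z=\max_\tau\tn{Z_\tau}$, and define $\tn{Z-\tilde Z}$ in the same way.

\subsection{The remainder and the pathwise estimate}

In this subsection $G$ and $H$ have compact support. Choose $\rho\in\CC_c^\infty(\R)$ with integral $1$ and vanishing moments of orders $1$ to $4$. Let $G_\theta$ be the mollification of $G$ by $\rho$ at scale $\theta^\beta$, with $G_0=G$. Since $G\in\CC^5$,
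\[
\|G_\theta^{(j)}\|_\infty\lesssim\theta^{-(j-5)_+\beta},\qquad\|\dot G_\theta^{(j)}\|_\infty\lesssim\theta^{(5-j)\beta}\qquad(j\ge0).
\]
If $[\phi]_\theta\lesssim\theta^\beta$, the chain rule pairs each further derivative of $G_\theta$ with a factor $\theta^\beta$. Therefore
\begin{equation}\label{e:comp}
|G^{(j)}_\theta(\phi)|_\theta\lesssim1,\qquad|\dot G_\theta^{(j)}(\phi)|_\theta\lesssim\theta^{(5-j)\beta}\qquad(0\le j\le5).
\end{equation}
Applying this along a segment shows that, among such $\phi$ and for $j\le4$, these two expressions are Lipschitz in the norm $|\cdot|_\theta$. The Lipschitz constants are $O(1)$ and $O(\theta^{(4-j)\beta})$.

The \emph{effective force} is $F^\theta=\sum_{k=1}^4F_k^\theta$, where
\[
F_k^\theta[\phi]=\frac1{k!}\sum_\tau Z_\tau^\theta\big[(G_\theta^{(d_i)}(\phi))_{i\in\tau}\big].
\]
The sum runs over the rooted trees with vertex set $\{1,\dots,k\}$, and $d_i$ is the number of children of $i$. Attaching a new child to $i$ raises $d_i$ by one, and so does the derivative $D$ with respect to $\phi$. Since $\frac1{k!}\binom kj=\frac1{j!(k-j)!}$, identity \eqref{e:flow} becomes
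\begin{equation}\label{e:flowF}
\dot F^\theta[\phi]=\sum_{j+l\le4}DF_j^\theta[\phi]\,\dot K_\theta F_l^\theta[\phi]+J^\theta[\phi],
\end{equation}
where $J^\theta$ collects the terms in which the dot falls on $G_\theta$.

For either input we consider the equation
\begin{equation}\label{e:eq}
v=Pv_0+(P-K_\nu)F,\qquad F=F^\nu[v]+H(v),\qquad v_0\in\CC(S^1).
\end{equation}
The seven trees of the introduction have $2,6,3,24,4,12,24$ labellings. Hence for (WZ) this is exactly the mild form of \eqref{e:approx}. The coefficients are bounded and $\partial_xv$ enters linearly. So there is a unique global continuous solution for which $\sqrt t\,\partial_xv$ is bounded and continuous on $(0,h]$. For (I) we have $\tilde F=G_\eps(\tilde v)\tilde\xi+H(\tilde v)$, and by a solution we mean a continuous one that is smooth for $t>0$.

\begin{proposition}\label{p:det}
For every $A>0$ there is $\eta>0$ with the following property. Let $v,\tilde v$ solve \eqref{e:eq} on $[0,h]$ for the inputs (WZ) and (I). Suppose that $h\le\eta^2$, that $\|v_0\|_\infty,\|\tilde v_0\|_\infty\le A$, and that $\tn Z,\tn{\tilde Z}\le\eta$. Then, with constants depending only on $A,G,H,\beta$,
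\[
\|v-Pv_0\|_{\CC^{\beta/2,\beta}}\lesssim1,\qquad\|v-\tilde v\|_\infty\lesssim\|v_0-\tilde v_0\|_\infty+\tn{Z-\tilde Z}+\eps^\gamma .
\]
\end{proposition}

\begin{proof}
\emph{The remainder.} For either input define $v^\theta$ by \eqref{e:vtheta} and put $R^\theta=F-F^\theta[v^\theta]$. We have $\dot v^\theta=-\dot K_\theta(F^\theta[v^\theta]+R^\theta)$, so \eqref{e:flowF} gives
\begin{equation}\label{e:R}
\dot R^\theta=DF^\theta\,\dot K_\theta R^\theta+\sum_{j+l\ge5}DF_j^\theta\,\dot K_\theta F_l^\theta-J^\theta,\qquad R^\nu=H(v),
\end{equation}
with all functionals evaluated at $v^\theta$.

For (WZ) the initial condition is a limit as $\theta\to0$. For fixed $\eps$, the functions $\zeta_\eps$ and $\sqrt tF$ are bounded, and $G_\theta\to G$ in $\CC^4$. By the $L^1$ bounds on $K_\theta$ and $\partial_xK_\theta$, it follows that $R^\theta\to H(v)$ locally uniformly in $t>0$, and that $\sqrt tR^\theta$ is bounded uniformly in $\theta$.

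\emph{A priori bound.} Suppose first that $M=\sup_{\theta\ge\nu}\|F\|_\theta\le1$. Then $[v^\theta]_\theta\lesssim\theta^\beta$ by \eqref{e:schauder}. From \eqref{e:norm} and \eqref{e:comp}, together with $d_i\le k-1$, we obtain
\begin{equation}\label{e:Fbounds}
\|F_k^\theta\|_\theta\lesssim\eta\theta^{(k-1)\beta},\qquad\|DF_k^\theta\psi\|_\theta\lesssim\eta\theta^{(k-1)\beta}|\psi|_\theta,\qquad\|J^\theta\|_\theta\lesssim\eta\theta^{4\beta}.
\end{equation}
By \eqref{e:K}, the sum in \eqref{e:R} is also $O(\eta\theta^{4\beta})$ in the norm $\|\cdot\|_\theta$. Hence
\[
\langle\dot R^\theta\rangle_\theta\lesssim\eta\theta^\beta\langle R^\theta\rangle_\theta+\eta\theta^\gamma .
\]
The quantity $r=\sup_{\theta\ge\nu}\langle R^\theta\rangle_\theta$ is finite. For (WZ) this follows from the bound on $\sqrt tR^\theta$ and \eqref{e:mono}, and for (I) it holds because $\theta\ge\eps$. Integrating against $d\theta/\theta$ and using \eqref{e:mono},
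\begin{equation}\label{e:Rbound}
\langle R^\theta-H(v)\rangle_\theta\lesssim\eta(1+r)\theta^\gamma,\qquad\langle H(v)\rangle_\theta\lesssim\sqrt h\le\eta .
\end{equation}
For small $\eta$ we conclude that $r\lesssim\eta$. Then $F=F^\theta+R^\theta$ gives $M\lesssim\eta$, and so $M\le\frac12$.

This implication holds for every horizon $h'\le h$. As a function of $h'$, the quantity $M$ is continuous and tends to $0$ with $h'$. Indeed, for both inputs $\sqrt tF$ is a bounded function wherever $m$ can be very small, so small $m$ contribute only $O(m^{1-\beta})$. Where $m$ is bounded below, $m^{-1-\beta}F(\varphi)$ is equicontinuous under rescaling of $\varphi$, since $F$ is a distribution of order less than $N$. Therefore $M\le\frac12$ on all of $(0,h]$, and \eqref{e:schauder} gives the first claim.

\emph{Differences.} For $\theta\ge\eps$ both remainders satisfy \eqref{e:R} with the same kernel $\dot K_\theta$. Put
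\[
\Delta=\sup_{\theta\ge\eps}\|F-\tilde F\|_\theta+\|v_0-\tilde v_0\|_\infty+\eps^\gamma,\qquad\bar r=\sup_{\theta\ge\eps}\langle R^\theta-\tilde R^\theta\rangle_\theta .
\]
Both are finite by the previous step. The bounds \eqref{e:schauder} are linear in $(v_0,F)$, so $|v^\theta-\tilde v^\theta|_\theta\lesssim\Delta$. As $\tilde v=\tilde v^\eps$ and $\|v-v^\eps\|_\infty\lesssim\eps^\beta$, we also have $\|v-\tilde v\|_\infty\lesssim\Delta$. With \eqref{e:Rbound} and the Lipschitz continuity of $H$, this gives $\langle R^\eps-\tilde R^\eps\rangle_\eps\lesssim\eta\Delta$.

Now replace one factor at a time and use the Lipschitz form of \eqref{e:comp}. The differences of the three quantities in \eqref{e:Fbounds} obey the same bounds, with $\eta$ replaced by $\delta_*=\eta\Delta+\tn{Z-\tilde Z}$. Subtracting the two equations \eqref{e:R} therefore gives
\[
\langle\dot R^\theta-\dot{\tilde R}{}^\theta\rangle_\theta\lesssim\eta\theta^\beta\bar r+\delta_*\theta^\gamma .
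\]
Integrating as before yields $\bar r\lesssim\delta_*$, and then $\|F-\tilde F\|_\theta\lesssim\delta_*$. For small $\eta$ the term $\eta\Delta$ can be absorbed, which proves the second claim.
\end{proof}

\section{Moment Bounds}\label{s:mom}

In this section we show that all moments of $\tn Z$ are controlled once the expectations of the $Z_\tau$ are. The required property of (WZ) is the following. For (I) it is replaced by \eqref{e:centered}.

\begin{assumption}\label{a:mean}
Let $k=|\tau|\in\{2,3,4\}$ and $t\le1$. Let $f$ be deterministic with $|f_i|_\theta\le1$, where $N=3(k-1)$. Then $|\E Z_\tau^\theta[f](z)|\lesssim m^{k/2-2}$ whenever $m\ge\eps$. Moreover, $\E Z_\tau^\theta[f](z)\to0$ as $\eps\to0$ with $\theta,f,z$ fixed.
\end{assumption}

\begin{theorem}\label{t:mom}
Let $h\le1/16$, $\beta\in(\frac25,\frac12)$ and $p<\infty$. Under Assumption~\ref{a:mean}, $\tn Z$ and $\tn{\tilde Z}$ are bounded in $L^p$, uniformly in small $\eps$. If \eqref{e:coupling} holds, then $\tn{Z-\tilde Z}\to0$ in $L^p$.
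\end{theorem}

The mechanism is simple. A tree with $k$ vertices has size about $m^{k/2-2}$ at scale $m$. Averaging its fluctuations over a region of size $\lambda$ gains a factor $(m/\lambda)^{3/2}$. For $k\ge2$ the result is a positive power of $m$, which can be summed over scales.

\subsection{Sums of nearly independent terms}

The gain comes from a classical counting argument; see \cite{DL} for inequalities of this kind.

\begin{lemma}\label{l:ros}
Let $p$ be even, and let $Y_1,\dots,Y_n$ be random variables indexed by the vertices of a graph of degree at most $d$. Suppose that $|\E Y_{a_1}\cdots Y_{a_p}|\le\varrho$ whenever one of the indices is neither equal nor adjacent to any of the others. Then
\[
\E\Big(\sum_aY_a\Big)^p\le C_{p,d}\,n^{p/2}\max_a\E Y_a^p+n^p\varrho .
\]
\end{lemma}

\begin{proof}
Expand the power. Tuples with an isolated index contribute at most $n^p\varrho$. Every other tuple falls into at most $p/2$ connected clusters, so there are at most $C_{p,d}n^{p/2}$ of them. Bound these by H\"older's inequality.
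\end{proof}

\subsection{Reduction to deterministic test functions}

We prove Theorem~\ref{t:mom} by induction on $k=|\tau|$. For trees with $k$ vertices we prove the stronger statement in which the norm is defined with $N=3k$ and $h=2^{-k}$.

For dyadic numbers $\theta_1\le1$ and $t_1\le2^{-k}$, let $\lambda=m_{\theta_1}(t_1)$. Take a grid of mesh $\lambda^2\times\lambda$ in $[t_1/2,t_1]\times[0,1]$. A \emph{cell} is a rectangle with half-sides $10\lambda^2$ and $10\lambda$ centered at a grid point. Times in a cell lie in $[0.4t_1,1.1t_1]$. For each pair $(\theta_1,t_1)$ there are $O(t_1\lambda^{-3})$ cells, so
\begin{equation}\label{e:cells}
\sum_{\text{cells}}\lambda^4<\infty .
\end{equation}

\begin{lemma}\label{l:cell}
Let $\varphi$ and the $f_i$ be deterministic smooth functions supported in a cell, each with $|\cdot|_{\theta_1}\le1$ for $N=3(k-1)$. Put
\[
\Lambda(\theta)=Z^\theta_\tau[f](\varphi),\qquad\tilde\Lambda(\theta)=\tilde Z^\theta_\tau[f](\varphi),\qquad\omega=\lambda^{1+\beta}\theta_1^{(k-1)\beta}.
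\]
With suprema over $\theta\in[\theta_1/2,\theta_1]$, the variables $\sup|\Lambda|$ and $\sup|\tilde\Lambda|$ are $O(\omega)$ in every $L^p$, uniformly in $\eps$, the cell and the functions. If \eqref{e:coupling} holds, then $\sup|\Lambda-\tilde\Lambda|\to0$ in probability.
\end{lemma}

Let us show that the lemma for a given $k$ implies the theorem for that $k$. Let $\varphi$ be a $\theta$-test function at $z$, with $x\in[0,1]$ by periodicity. Then $Z_\tau^\theta[f](\varphi)$ involves $f$ only on $[t-4m^2,t]\times[x-4m,x+4m]$. This rectangle lies in the inner half of a cell with $\theta\in[\theta_1/2,\theta_1]$.

Suppose that $\varphi$ and the $f_i$ have norm at most $1$ with $N=3k$. Extend them from the rectangle to compactly supported functions on the cell, and expand each in the Fourier basis $(e_n)_{n\in\mathbf Z^2}$ of the cell. The coefficients are $O((1+|n|)^{-3k})$. Let $\psi$ be a cutoff for the cell, equal to $1$ on its inner half. Then $|\psi e_n|_{\theta_1}\lesssim(1+|n|)^{3(k-1)}$ with $N=3(k-1)$, and $(1+|n|)^{-3}$ is summable over $\mathbf Z^2$.

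By multilinearity and the lemma, $|Z_\tau^\theta[f](\varphi)|\le\omega X$ simultaneously for all such $\theta,f,\varphi$, where $X$ depends on the cell and is bounded in $L^p$. For $\beta_0<\beta$, the norm with exponent $\beta_0$ therefore satisfies
\[
\tn{Z_\tau}^p\lesssim\sum_{\text{cells}}\lambda^{p(\beta-\beta_0)}X^p .
\]
For large $p$ this has bounded expectation by \eqref{e:cells}. The same argument applies to $\tilde Z$ and $Z-\tilde Z$. In the last case each Fourier term tends to $0$ in $L^p$, and we conclude by dominated convergence.

\subsection{The induction}

It remains to prove Lemma~\ref{l:cell} for trees with $k$ vertices, given the theorem for smaller trees.

\begin{proof}[Proof of Lemma~\ref{l:cell}]
For $k=1$, the variables $\Lambda$ and $\tilde\Lambda$ are the noises tested against $f_1\varphi$. They are $O(\lambda^{3/2})$ in $L^p$ by \eqref{e:linear} and by Gaussianity, and their difference tends to $0$ by \eqref{e:coupling}. From now on let $k\ge2$. Put $\delta=(\frac12-\beta)/12$ and $\ell=\eps^{1-\delta}$.

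\emph{Small scales for (WZ).} Let $\varphi'$ be a $\theta$-test function at a point where $m\lesssim\ell$, and let $|f_i|_\theta\le1$. We estimate each term of \eqref{e:Z} by absolute values, using the inequalities of H\"older and Minkowski. Each kernel costs $m^2$ and each $\partial_x$ costs $m^{-1}$. So a block with $s$ vertices costs at most $m^{s/2-2}(1+m/\eps)^{3/2}$. There is one kernel fewer than there are blocks, and $m/\eps\lesssim m^{-2\delta}$. Hence
\begin{equation}\label{e:small}
\Big\|\sup_{\mu\le\theta}|Z^\mu_\tau[f](\varphi')|\Big\|_{L^p}\lesssim m^{3}\,m^{k/2-2}(1+m/\eps)^6\lesssim m^{1+k\beta}.
\end{equation}
This gives the required bound on $\Lambda$ when $\lambda\le2\ell$.

\emph{Fluctuations.} For (WZ) we may now assume $\lambda>2\ell$, and we define $\theta_0$ by $m_{\theta_0}(t_1)=\ell$. For (I) we put $\theta_0=\eps$, and note that $\tilde\Lambda(\theta)=0$ for $\theta\le\theta_0$. We treat both inputs together and drop the tilde.

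For $\mu\in[\theta_0,\theta_1]$, use a partition of unity to write $\varphi=\sum_a\varphi_a$. There are $n\asymp(\theta_1/\mu)^3$ terms, each a bounded multiple of a $\mu$-test function. Let $Y_a=\dot Z^\mu_\tau[f](\varphi_a)$. By \eqref{e:flow}, \eqref{e:K} and \eqref{e:norm},
\[
\|\dot Z^\mu_\tau[f]\|_\mu\lesssim\mu^{(k-1)\beta}\sum_e\tn{Z_{\tau_e^-}}\,\tn{Z_{\tau_e^+}} .
\]
The induction hypothesis therefore gives
\begin{equation}\label{e:Y}
\|Y_a\|_{L^p}\lesssim\omega\,(\mu/\theta_1)^{1+k\beta}.
\end{equation}
For $\mu=\theta_0$ the same bound holds for $Y_a=Z^{\theta_0}_\tau[f](\varphi_a)$, by \eqref{e:small}.

In both cases $Y_a$ involves only the noise within distance $O(m)$ of the support of $\varphi_a$, where $m=m_\mu(t_1)$. Join two indices when these regions come within distance $m$ on the cylinder. This graph has bounded degree. We apply Lemma~\ref{l:ros} to the variables $Y_a-\E Y_a$.

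For (I), independence gives $\varrho=0$. For (WZ), each $Y_a$ is a sum of integrals of products of at most four values of $\zeta_\eps$, against measures of total variation at most $\eps^{-C}$. As $m\ge\ell$, the bound \eqref{e:decouple} gives $\varrho\lesssim\eps^{-C}\exp(-\kappa\eps^{-\delta})$. Then $n^p\varrho$ is negligible, since $n\lesssim\eps^{-3}$ and the right side of \eqref{e:Y} is at least a fixed power of $\eps$. So for both inputs
\[
\Big\|\sum_a(Y_a-\E Y_a)\Big\|_{L^p}\lesssim\omega\,(\mu/\theta_1)^{k\beta-1/2}.
\]
The exponent is positive. Writing $\Lambda(\theta)=\Lambda(\theta_0)+\int_{\theta_0}^\theta\dot\Lambda(\mu)\,d\mu/\mu$, we obtain
\begin{equation}\label{e:fluct}
\Big\|\sup_{\theta_0\le\mu\le\theta}|\Lambda(\mu)-\E\Lambda(\mu)|\Big\|_{L^p}\lesssim\omega\,(\theta/\theta_1)^{k\beta-1/2}\qquad(\theta_0\le\theta\le\theta_1).
\end{equation}
For $\theta\in[\theta_1/2,\theta_1]$, Assumption~\ref{a:mean} and \eqref{e:centered} give $|\E\Lambda(\theta)|\lesssim\lambda^{1+k/2}\le\omega$. This proves the moment bounds.

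\emph{Convergence.} Fix the cell, the functions and some $\theta<\theta_1/2$. For small $\eps$ we have $\theta_0<\theta$ for both inputs, and
\[
\sup_{[\theta_1/2,\theta_1]}|\Lambda-\tilde\Lambda|\le|\Lambda(\theta)|+|\tilde\Lambda(\theta)|+\int_\theta^{\theta_1}|\dot\Lambda(\mu)-\dot{\tilde\Lambda}(\mu)|\,\frac{d\mu}\mu .
\]
By \eqref{e:flow} and the induction hypothesis, the integral tends to $0$ in $L^p$ as $\eps\to0$. We also have $\E\Lambda(\theta)\to0$ and $\E\tilde\Lambda(\theta)=0$. So by \eqref{e:fluct} the upper limit of the $L^p$ norm of the left side is $O(\omega(\theta/\theta_1)^{k\beta-1/2})$. Now let $\theta\to0$.
\end{proof}

\section{Application: the non-Gaussian Wong--Zakai theorem}\label{s:app}

\subsection{Renormalization}\label{s:renorm}

This is the only place where the values of the constants are used.

\begin{lemma}\label{l:mean}
Assumption~\ref{a:mean} holds.
\end{lemma}

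\begin{proof}
Dilate space-time parabolically by $1/\eps$. Then $Z_\tau^\theta[f]$ becomes $\eps^{k/2-2}$ times the same expression with noise $\zeta^{(\eps)}$, with no powers of $\eps$ in the $w_\sigma$, and with $L=m/\eps\in[1,1/\eps]$ in place of $m$. Let $\mathcal E$ be the expectation of that expression at the root $z_1$. It suffices to show that $\mathcal E=O(L^{-5/4})$ for $k=2$, that $\mathcal E=O(L^{-1})$ for $k=3$, and that $\mathcal E$ is bounded and tends to $0$ for $k=4$.

Write $K=K_\theta$. Any two vertices are within $3L\le0.3/\eps$ of each other in space, so \eqref{e:close} allows us to replace $\fC_n^\eps$ by $\fC_n$ with an integrable error of size $\eps^{5/4}\le L^{-5/4}$. We say that $g$ is \emph{$O(a)$ at scale $r$} if $\partial_t^j\partial_x^lg=O(ar^{-2j-l})$ to the orders needed. The $f_i$ are $O(1)$ at scale $L$. Writing $K$ as an integral over $z-z'$, we see that it maps such functions to functions that are $O(L^2)$ at scale $L$.

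Define
\[
Qg(z)=\int K(z,z')\fC_2^\eps(z-z')g(z')\,dz'-c_2g(z)+b\,\partial_xg(z).
\]
The kernel $K\fC_2^\eps$ has mass $c_2+O(L^{-5/4})$ and first spatial moment $b+O(L^{-5/4})$. Its integral against $|z-z'|^2$ is absolutely bounded. So Taylor's formula gives, for $1\le r\lesssim L$,
\begin{equation}\label{e:Q}
g=O(1)\text{ at scale }r\quad\Longrightarrow\quad Qg=O(r^{-5/4})\text{ at scale }r .
\end{equation}
Each use of \eqref{e:Q} costs two derivatives. Derivatives that fall on the cutoff in $K$ give exponentially small terms.

For $k=2$ we have $\mathcal E=f_1Qf_2=O(L^{-5/4})$.

For $k=3$, the terms containing a single noise have mean zero. What remains is the integral against $\fC_3^\eps$, minus $c_\tau\prod_if_i(z_1)$. Freezing the $f_i$ at $z_1$ and removing the cutoffs shows that this is $O(L^{-1})$.

For $k=4$, the moment-cumulant formula expresses $\mathcal E$ as the integral against $\fC_4^\eps$, minus $c_\tau\prod_if_i(z_1)$, plus one term for each of the three pairings of the vertices. In such a term, a pair that is an edge of $\tau$ combines with its counterterm to give $Q$. Any other pair gives $\fC^\eps_2$. As in the case $k=3$, the $\fC_4^\eps$ term cancels $(c_\tau-c'_\tau)\prod_if_i(z_1)$ up to $O(L^{-1})$.

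To treat the pairings, note that
\begin{equation}\label{e:PP}
P*e^{-\kappa|\cdot|}\lesssim(1+|z|)^{-1},\qquad P*P=tP .
\end{equation}
By the first bound, $\Gamma(z)=\iint K(z,z_3)K(z,z_4)\fC^\eps_2(z_3-z_4)f_3(z_3)f_4(z_4)$ is $O(L)$ at scale $L$. Eight of the twelve pairings are then small by \eqref{e:Q}.
\begin{itemize}
\item In $4a$ and $4e$, the pairing $\{12,34\}$ gives $f_1Q(f_2K(f_3Qf_4))$ and $f_1(Qf_2)K(f_3Qf_4)$. Both are $O(L^{-1/2})$.
\item Each pairing in $4b$ has the form $f_1\Gamma\,Qf_2$, and $\{12,34\}$ in $4c$ gives $f_1Q(f_2\Gamma)$. These are $O(L^{-1/4})$.
\item The other two pairings in $4c$ contain $Q$ applied at a leaf. The remaining integral is bounded by $\int(P*P)e^{-\kappa|z|}<\infty$, so they are $O(L^{-5/4})$.
\end{itemize}

The last four pairings are those of \eqref{e:cprime}. Center the coordinates at $z_1$. As $\eps\to0$, their integrands converge pointwise to $\prod_if_i(z_1)$ times the integrands in \eqref{e:cprime}. It remains to dominate them.

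For $\{13,24\}$ in $4a$, integrate over $z_4$ first. For $\{14,23\}$ in $4e$, integrate over $z_2$ first. By \eqref{e:PP} this gives a bounded factor and leaves $\int(P*P)e^{-\kappa|z|}<\infty$.

In the other two, $W(z-z')$ is replaced by $W^\eps(z,z')=Q\big(f_3K(\cdot,z')\big)(z)$. Following \cite[Section~2.1]{HP}, we claim that $|W^\eps(z,z')|\lesssim r^{-9/4}$, where $r=|z-z'|$. For $r\le1$, each of the three terms of $Q$ is $O(r^{-2})$. For $r\ge1$ we may assume $r\lesssim L$, since $W^\eps$ vanishes otherwise. Split $f_3K(\cdot,z')$ smoothly into a part supported within distance $r/2$ of $z'$, and a part that is $O(1/r)$ at scale $r$. The first part contributes an exponentially small amount, by the decay of $\fC_2^\eps$. The second contributes $O(r^{-9/4})$ by \eqref{e:Q}. This proves the claim.

By \eqref{e:PP}, both integrals are now dominated by $\int|z|^{-9/4}(1+|z|)^{-1}dz$. This is finite, because parabolic balls of radius $r$ have volume of order $r^3$.
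\end{proof}

\subsection{The truncated It\^o equation}

\begin{lemma}\label{l:ito}
Let $G$ and $H$ have compact support, and let $u$ be the It\^o solution of \eqref{e:spde} with an initial condition independent of the future noise. Then \eqref{e:eq} with input (I) and $\tilde v_0=u(0,\cdot)$ has a solution $\tilde v$, and $\sup_{t\le h,\,x}\E|\tilde v-u|^2\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Read \eqref{e:eq} first as an It\^o equation. Since $0\le P-K_\eps\le P$, the usual Picard iteration gives an adapted solution. The kernel is smooth for $t>0$, and the noise vanishes for $t\le\eps$. So this solution is continuous, and smooth for $t>0$. As observed before \eqref{e:centered}, the It\^o integral then agrees with the pathwise product.

Let $e(t)=\sup_x\E|\tilde v-u|^2(t,x)$. The It\^o isometry gives
\[
e(t)\lesssim\int_0^t\frac{e(s)}{\sqrt{t-s}}\,ds+\sup_z\|K_\eps(z,\cdot)\|_{L^2}^2+\|G_\eps-G\|_\infty^2+\sqrt\eps ,
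\]
where $\sqrt\eps$ accounts for the times $s\le2\eps$. The last three terms tend to $0$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of the main theorem}

By Appendix~\ref{s:cum} we may assume \eqref{e:coupling}, and it suffices to prove convergence in probability. We may also assume that $G$ and $H$ have compact support. Indeed, change them outside a large interval $[-A,A]$. On the event $\{\|u\|_\infty\le A-1\}$ this does not change $u$. If the modified $u_\eps$ stays within distance $1$ of $u$ on that event, it also solves the original equation.

Fix $\max(\alpha,\frac25)<\beta<\beta'<\frac12$ and $q>0$. Choose $A$ so that $\|u\|_\infty\le A-1$ on $[0,T]$ with probability at least $1-q$. Let $\eta$ be given by Proposition~\ref{p:det}.

Split $[0,T]$ into $n$ intervals $[s_j,s_{j+1}]$ of length $h=T/n\le\min(\eta^2,1/16)$. On each interval build $Z$ and $\tilde Z$ with the origin of time at $s_j$. By stationarity and Lemma~\ref{l:mean}, Theorem~\ref{t:mom} applies to each of them. The norm with exponent $\beta$ and horizon $h$ is at most $h^{(\beta'-\beta)/2}$ times the norm with exponent $\beta'$ and horizon $1/16$. So the probability that one of these $2n$ norms exceeds $\eta$ is at most
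\[
C_p\,n\,h^{p(\beta'-\beta)/2}\eta^{-p}.
\]
Choose $p$ large and then $n$ large, so that this is below $q$ for all small $\eps$. Let $\Omega_\eps$ be the event that all these norms are at most $\eta$ and that $\|u\|_\infty\le A-1$. It has probability at least $1-2q$.

We show by induction on $j$ that $\mathbf 1_{\Omega_\eps}\sup_{[0,s_j]\times S^1}|u_\eps-u|\to0$ in probability. This is trivial for $j=0$. Suppose that it holds for $j$. Then $\|u_\eps(s_j,\cdot)\|_\infty\le A$ on $\Omega_\eps$, outside an event of vanishing probability. Apply Proposition~\ref{p:det} on $[s_j,s_{j+1}]$ to $v=u_\eps$ and to the solution $\tilde v$ of Lemma~\ref{l:ito} started from $u(s_j,\cdot)$. By Theorem~\ref{t:mom} and the induction hypothesis,
\[
\mathbf 1_{\Omega_\eps}\|u_\eps-\tilde v\|_\infty\to0\quad\text{in probability.}
\]
By Lemma~\ref{l:ito}, it follows that $\mathbf 1_{\Omega_\eps}(u_\eps-u)\to0$ in probability at each point of $[s_j,s_{j+1}]\times S^1$. The H\"older bound of Proposition~\ref{p:det}, together with the uniform convergence at time $s_j$, makes this convergence uniform. This closes the induction.

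The heat flow maps $\CC^\beta(S^1)$ boundedly into $\CC^{\beta/2,\beta}$. So the $n$ H\"older bounds combine to show that $u_\eps-Pu_0$ is bounded in $\CC^{\beta/2,\beta}([0,T]\times S^1)$ by a deterministic constant on $\Omega_\eps$, again outside an event of vanishing probability. The limit $u-Pu_0$ belongs to the same space. Interpolating with the uniform convergence gives
\[
\mathbf 1_{\Omega_\eps}\|u_\eps-u\|_{\CC^{\alpha/2,\alpha}}\to0\quad\text{in probability.}
\]
Since $q$ was arbitrary, Theorem~\ref{t:main} follows.\qed

\appendix
\section{Cumulants}\label{s:cum}

Cumulants are defined by the identity $\E\prod_{i\in I}\zeta(z_i)=\sum_\pi\prod_{B\in\pi}\fC_{|B|}(z_B)$, where $\pi$ runs over the partitions of $I$. We record three consequences of Assumption~\ref{a:noise}.

\emph{Decoupling.} The covariance of two products is the sum over those partitions in which some block meets both. Hence, if the points $z_i$ are at distance at least $d$ from the points $z'_j$ on the cylinder,
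\begin{equation}\label{e:decouple}
\Big|\operatorname{Cov}\Big(\prod_i\zeta_\eps(z_i),\prod_j\zeta_\eps(z_j')\Big)\Big|\lesssim\eps^{-C}e^{-\kappa d/\eps},
\end{equation}
with constants depending on the number of points.

\emph{Periodization.} Consider configurations whose pairwise differences lie in the coupling region of Assumption~\ref{a:noise}. By stationarity and the Cauchy--Schwarz inequality, the moments of $\zeta^{(\eps)}$ and $\zeta$ at such points differ by $O(\eps^{3/2})$. The same then holds for their cumulants. Interpolating with the exponential decay,
\begin{equation}\label{e:close}
|\fC_n^\eps-\fC_n|\lesssim\eps^{5/4}e^{-\kappa\diam/6}.
\end{equation}

\emph{Linear functionals.} Let $|\psi|\le1$ be supported in a parabolic ball of radius $O(\lambda)$, with $\lambda\le1$. For $n\ge2$, the $n$-th cumulant of $\zeta_\eps(\psi)$ is $O\big(\eps^{-3n/2}\lambda^3(\eps\wedge\lambda)^{3(n-1)}\big)=O(\lambda^{3n/2})$. Therefore
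\begin{equation}\label{e:linear}
\|\zeta_\eps(\psi)\|_{L^p}\lesssim\lambda^{3/2}.
\end{equation}

For a fixed test function $\psi$ on the cylinder, the same computation shows that the cumulants of order $n\ge3$ are $O(\eps^{3n/2-3})$. The variance tends to $\|\psi\|_{L^2}^2$, by \eqref{e:close} and the normalization of $\fC_2$. So the finite-dimensional distributions of $\zeta_\eps$ converge to those of $\xi$.

Along any sequence $\eps\to0$, apply Skorokhod's theorem to a countable $L^2$-dense family of test functions. Then sample $\zeta_\eps$ from its conditional law given these values. Young's inequality gives $\E\zeta_\eps(\psi)^2\lesssim\|\psi\|_{L^2}^2$, so the resulting coupling satisfies \eqref{e:coupling}.

\end{document}
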